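\documentclass[11pt,twoside]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Noisy integrate-and-fire equation:\\ a short construction beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The firing rate of the noisy integrate-and-fire equation can become infinite in finite time. Dou, Perthame, Salort and Zhou proved that a global solution exists in a dilated timescale, once the boundary condition is relaxed by an absorption measure.

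We give a short proof of their theorem. It uses an explicit recursion: diffuse until a mass $h$ lies beyond the threshold, then reset this mass. The recursion satisfies the complementary relation exactly, and a second moment and a Gaussian tail bound suffice to let $h\to0^+$.

The other properties are read from the Duhamel formula of the limit. The $L^2$ bound takes one integration by parts in Fourier variables, and the Dirichlet and flux conditions are obtained pointwise.
\end{abstract}

%------------------------
\section{Introduction}
\label{sec:intro}
%------------------------

In the nonlinear noisy leaky integrate-and-fire model \cite{BH,CCP}, the density $p(t,v)$ of neurons at voltage $v\leq V_F$ and the firing rate $N(t)$ solve
\begin{equation}\label{eq:nif}
\begin{cases}
\p_t p+\p_v\big[(-v+bN(t))p\big]-a\,\p_{vv}p=N(t)\,\delta_{V_R}(v),\\[3pt]
p(t,V_F)=0,\qquad N(t)=-a\,\p_vp(t,V_F),
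\end{cases}
\end{equation}
with $a>0$ and $V_R<V_F$. Classical solutions persist as long as $N$ is bounded \cite{CGGS}, but for an excitatory network, $b>0$, the rate can diverge in finite time \cite{CCP}. A continuation was first built by probabilistic methods in \cite{DIRT}. For models whose noise grows with the activity, the papers \cite{DZ} and \cite{TW,ST} resolve the singularity with the new time $d\tau=N(t)\,dt$. See \cite{CR} for a survey.

With constant noise, this change of time makes the equation degenerate. That case was solved by Dou, Perthame, Salort and Zhou \cite{DPSZ}, whose formulation we now recall. The unknowns are $n(\tau,v)=p(t,v)$, the inverse rate $Q=1/N$ and an absorption measure $\cS$. They satisfy
\begin{equation}\label{eq:Qnif}
\p_\tau n+\p_v\big[(-vQ(\tau)+b)n\big]-aQ(\tau)\,\p_{vv}n=\delta_{V_R}(v)-\cS(\tau,v),\qquad \tau\geq0,\ v\in\R,
\end{equation}
and, if $M(\tau)$ denotes the mass of $n(\tau)$ in $(V_F,\infty)$,
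\begin{equation}\label{eq:Qbry}
\begin{cases}
\cS(\tau)\text{ is a probability measure on }[V_F,\infty),\\[2pt]
M\text{ is continuous},\\[2pt]
M(\tau)>0\ \Longrightarrow\ Q(\tau)=0,\\[2pt]
M(\tau)=0\ \Longrightarrow\ \cS(\tau)=\delta_{V_F},\\[2pt]
Q(\tau)>0\ \Longrightarrow\ M(\tau)=n(\tau,V_F)=0\ \text{ and }\ -a\,\p_vn(\tau,V_F^-)=1/Q(\tau).
\end{cases}
\end{equation}

Since $Q$ is only a measure, we specify what these relations mean. Write $\la\mu,\psi\ra=\int\psi\,d\mu$. A \emph{weak solution} of \eqref{eq:Qnif} satisfies, for all $\psi\in C^2_b([0,\infty)\times\R)$ and $0\leq s\leq\tau$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\la n,\psi\ra(\tau)-\la n,\psi\ra(s)
={}&\int_s^\tau\Big[\la n,\p_\tau\psi+b\,\p_v\psi\ra+\la\delta_{V_R}-\cS,\psi\ra\Big](\sigma)\,d\sigma\\
&+\int_s^\tau\la n,a\,\p_{vv}\psi-v\,\p_v\psi\ra(\sigma)\,Q(d\sigma).
\end{aligned}
\end{equation}
The original time is $t(\tau)=Q([0,\tau])$, and the value of $Q$ at a point is
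\begin{equation}\label{def:Qpoint}
Q(\tau):=\lim_{\delta\to0^+}\frac{t(\tau)-t(\tau-\delta)}{\delta}\in[0,\infty]
\end{equation}
whenever the limit exists, with $1/\infty=0$. By Lebesgue's differentiation theorem, the limit exists almost everywhere and is the density of the absolutely continuous part of $Q$. By the same theorem for the generalized inverse of $t$, it exists and is positive $Q$-almost everywhere. So the last line of \eqref{eq:Qbry} applies at almost every original time.

The result to be proved is \cite[Theorem~1.1]{DPSZ}. It concerns $b>0$, but the sign of $b$ plays no role below.

\begin{theorem}\label{th:main}
Let $b\neq0$ and assume
\begin{equation}\label{as:ID}
n^0\geq0,\qquad\int_\R n^0=1,\qquad\int_\R v^2n^0<\infty,\qquad\int_\R(n^0)^2<\infty.
\end{equation}
Then \eqref{eq:Qnif} has a global weak solution $(n,Q,\cS)$ with $n(0)=n^0$ which satisfies \eqref{eq:Qbry} for every $\tau>0$. Moreover:

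\noindent (i) Each $n(\tau)$ is a probability density, $Q$ is a non-negative measure without atoms, and for all $\tau_0>0$
\[
Q([0,\tau_0])+\int_\R v^2n(\tau,v)\,dv+\int_\R n(\tau,v)^2\,dv\leq C(\tau_0),\qquad0\leq\tau\leq\tau_0.
\]
(ii) For all $\psi\in L^2+C_b(\R)$, the map $\tau\mapsto\la n(\tau),\psi\ra$ is continuous on $[0,\infty)$.

\noindent (iii) $M$ vanishes at every point of $\supp Q$. In particular, the complementary relation $QM=0$ holds.
\end{theorem}

The value $b=0$ has to be excluded. In that case, if $M(0)>0$, then $Q$ vanishes for a while and the reset creates a Dirac mass at $V_R$.

The proof in \cite{DPSZ}, the only one we know of, starts from the nonlinear random discharge equation of \cite{CP}. It bounds $Q$ in $L^1$ with three test functions and refines this bound through auxiliary equations. It then proves a uniform $L^2$ estimate by a level set decomposition of a double Gaussian integral, and passes to the limit in the products of $Q$ and $n$. The last two lines of \eqref{eq:Qbry} are obtained in the interior of $\{M=0\}$, the last one through weak limits of traces.

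Our proof uses that \eqref{eq:Qnif} is linear, with a Gaussian kernel, once the function $t(\tau)$ is known. In Section~\ref{sec:scheme} we build an approximation of $t$ one step at a time, so there is no nonlinear equation to solve. A single inequality, in Section~\ref{sec:clock}, makes these approximations compact. The limit in Section~\ref{sec:limit} is taken in the Duhamel formula, where no product of $Q$ and $n$ appears and no $L^2$ bound is needed. That bound and the boundary conditions are proved for the limit only, in Sections~\ref{sec:L2} and~\ref{sec:bry}.

Several ideas are borrowed. From \cite{DPSZ} we keep two comparisons: with the free Ornstein--Uhlenbeck flow to control the elapsed time, and with the equation without absorption to control the $L^2$ norm. That transport spreads out the reset mass is also observed there. Alternating a free diffusion with the transfer of a fixed mass is the cut-and-paste method of Carinci, De Masi, Giardin\`a and Presutti \cite{CDGP}; see \cite{EJ} for a related discretization of the inverse first-passage problem. In those works the time step is given and the cutting level is adjusted, whereas we fix the level and adjust the time step. Other schemes which cross blow-ups are studied in \cite{KRSS} and, numerically in the dilated timescale, in \cite{DTXZ}. Apart from textbook measure theory and Fourier analysis, the proof is self-contained.

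%------------------------
\section{Discrete problem and moment estimates}
\label{sec:scheme}
%------------------------

\subsection{Free evolution along a clock}

A \emph{clock} is a non-decreasing, right-continuous function $t:[0,\infty)\to[0,\infty)$ with $t(0)=0$. Given a clock and $0\leq s\leq\tau$, set
\begin{equation}\label{def:rbw}
r(s,\tau)=e^{t(s)-t(\tau)},\qquad\beta(s,\tau)=b\int_s^\tau r(\sigma,\tau)\,d\sigma,\qquad w(s,\tau)=a\big(1-r(s,\tau)^2\big).
\end{equation}
If $X$ has law $\mu$ and $Z$ is an independent standard Gaussian variable, we define
\[
U(s,\tau)\mu:=\text{the law of }\ rX+\beta+\sqrt w\,Z,
\]
and we extend $U$ linearly to signed measures. This is Mehler's formula for the left hand side of \eqref{eq:Qnif} with $Q=dt$. Comparing means and variances gives $U(\sigma,\tau)U(s,\sigma)=U(s,\tau)$ for $s\leq\sigma\leq\tau$. For $\tau\leq\tau_0$ we have $r\leq1$, $|\beta|\leq|b|\tau_0$ and $w\leq a$, so every probability measure $\mu$ satisfies
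\begin{equation}\label{est:Umoment}
\tfrac12r^2\la\mu,v^2\ra-b^2\tau_0^2\ \leq\ \la U(s,\tau)\mu,v^2\ra\ \leq\ 2\la\mu,v^2\ra+2b^2\tau_0^2+a.
\end{equation}

\subsection{Discharge by fixed amounts}

Fix $0<h<\PP(\sqrt a\,Z\geq V_F)$. Starting from $n_0=n^0$, we define probability measures $n_k$, $\cS_k$ and durations $\theta_k\geq0$, all depending on $h$. Let $X$ have law $n_{k-1}$ and set, for $\theta\geq0$,
\[
\mu_\theta:=\text{the law of }\ e^{-\theta}(X+bh)+\sqrt{a(1-e^{-2\theta})}\,Z,\qquad g(\theta):=\mu_\theta\big([V_F,\infty)\big).
\]
If $g(0)\geq h$, take $\theta_k=0$. Otherwise take $\theta_k>0$ with $g(\theta_k)=h$. Such a value exists because $g$ is continuous on $(0,\infty)$, tends to $\PP(\sqrt a\,Z\geq V_F)>h$ at infinity, and satisfies $\limsup_{\theta\to0}g(\theta)\leq g(0)$, the half-line being closed. Now move a mass $h$ from $[V_F,\infty)$ to $V_R$:
\[
\cS_k:=\frac{\mathbf 1_{[V_F,\infty)}\,\mu_{\theta_k}}{g(\theta_k)},\qquad n_k:=\mu_{\theta_k}+h\,(\delta_{V_R}-\cS_k).
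\]
Since $g(\theta_k)\geq h$, $n_k$ is a probability measure. When $\theta_k>0$, all the mass in $[V_F,\infty)$ has been removed. This is the discrete complementary relation
\begin{equation}\label{eq:disc-compl}
\theta_k\;n_k\big([V_F,\infty)\big)=0.
\end{equation}

Let $U_h$ be the evolution along the clock $t_h(\tau):=\sum_{1\leq k\leq\tau/h}\theta_k$. Between the times $(k-1)h$ and $kh$ we have $r=e^{-\theta_k}$ and $\beta=bhe^{-\theta_k}$, so that $\mu_{\theta_k}=U_h((k-1)h,kh)\,n_{k-1}$. By induction,
\begin{equation}\label{eq:disc-Duhamel}
n_k=U_h(jh,kh)\,n_j+h\sum_{i=j+1}^kU_h(ih,kh)\,(\delta_{V_R}-\cS_i),\qquad0\leq j\leq k.
\end{equation}

\subsection{Second moments}

\begin{proposition}[Moments of $n_k$ and $\cS_k$]\label{prop:moment}
For each $\tau_0>0$ there is $K>0$, independent of $h$, such that for $kh\leq\tau_0$
\begin{equation}\label{est:moment}
\la n_k,v^2\ra\leq K,\qquad h\sum_{i=1}^k\la\cS_i,v^2\ra\leq2e^{2t_h(\tau_0)}\big(K+b^2\tau_0^3\big).
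\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{eq:disc-Duhamel}, with $j=0$, as an identity between non-negative measures,
\[
n_k+h\sum_{i=1}^kU_h(ih,kh)\,\cS_i=U_h(0,kh)\,n^0+h\sum_{i=1}^kU_h(ih,kh)\,\delta_{V_R}.
\]
By the upper bound in \eqref{est:Umoment}, the second moment of the right hand side is at most a constant $K$ independent of $h$. The same is then true of both terms on the left. For the sum, apply the lower bound in \eqref{est:Umoment} with $r\geq e^{-t_h(\tau_0)}$.
\end{proof}

%------------------------
\section{A uniform bound for the clocks $t_h$}
\label{sec:clock}
%------------------------

Diffusion over a given duration carries a definite mass beyond $V_F$, and this mass is absorbed at rate one in $\tau$. Hence the clock cannot advance much over a short interval. To quantify this, fix $\tau_0$, take $K$ from Prop.~\ref{prop:moment} and set
\[
R:=\sqrt{2K}+|b|\tau_0+|V_F|,\qquad\omega(\theta):=\tfrac12\,\PP\Big(\sqrt{a(1-e^{-2\theta})}\,Z\geq R\Big).
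\]
The function $\omega$ is continuous, strictly increasing and independent of $h$, with $\omega(0)=0$.

\begin{proposition}[Increments of $t_h$]\label{prop:clock}
For $0\leq s\leq\tau\leq\tau_0$ we have
\begin{equation}\label{est:clock}
\omega\big(t_h(\tau)-t_h(s)\big)\leq\tau-s+h.
\end{equation}
In particular, $t_h(\tau_0)\leq1+2\tau_0/\omega(1)$ when $h<\omega(1)/2$.
\end{proposition}

\begin{proof}
We may assume $\theta:=t_h(\tau)-t_h(s)>0$. Let $j=\lfloor s/h\rfloor$ and let $kh$ be the last jump point of $t_h$ in $(s,\tau]$. Then $t_h(kh)-t_h(jh)=\theta$, and $n_k([V_F,\infty))=0$ by \eqref{eq:disc-compl}. Evaluating \eqref{eq:disc-Duhamel} on $[V_F,\infty)$ therefore gives
\[
\big(U_h(jh,kh)\,n_j\big)\big([V_F,\infty)\big)\leq(k-j)h\leq\tau-s+h.
\]
By Chebyshev's inequality, $n_j$ gives mass at least $\frac12$ to $\{|v|\leq\sqrt{2K}\}$. For such $v$, the Gaussian $U_h(jh,kh)\delta_v$ has mean at least $V_F-R$ and variance $a(1-e^{-2\theta})$. So the left hand side is at least $\omega(\theta)$, which proves \eqref{est:clock}.

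For the last claim, cut $[0,\tau_0]$ into intervals of length at most $\omega(1)/2$. On each of them $t_h$ increases by less than $1$.
\end{proof}

%------------------------
\section{Passing to the limit}
\label{sec:limit}
%------------------------

In this section, convergence and continuity of measures are meant against bounded continuous functions.

\begin{proposition}[The limit $h\to0^+$]\label{prop:limit}
There are a continuous clock $t$, a measurable family $\cS(\tau)$ of probability measures on $[V_F,\infty)$, and a continuous family $n(\tau)$ of probability measures on $\R$ with locally bounded second moment, such that
\begin{equation}\label{eq:Duhamel}
n(\tau)=U(0,\tau)\,n^0+\int_0^\tau U(s,\tau)\big(\delta_{V_R}-\cS(s)\big)\,ds,\qquad\tau\geq0.
\end{equation}
With $Q:=dt$, we have $M=0$ on $\supp Q$, and \eqref{eq:weak} holds.
\end{proposition}

\begin{proof}
\textit{Step 1. The clock and the absorption.} By Prop.~\ref{prop:clock} and Helly's theorem, $t_h$ converges pointwise on $[0,\infty)$ along a sequence $h\to0^+$. The limit $t$ satisfies $\omega(t(\tau)-t(s))\leq\tau-s$ on each $[0,\tau_0]$, so it is continuous. Since the $t_h$ are monotone, the convergence is locally uniform.

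Consider the measures $\Sigma_h:=h\sum_{k\geq1}\delta_{kh}\otimes\cS_k$ on $[0,\infty)\times[V_F,\infty)$. Their time marginals tend to the Lebesgue measure. By \eqref{est:moment} and the bound on $t_h(\tau_0)$, their second moments in $v$ stay bounded on each strip $\{s\leq\tau_0\}$. By Prokhorov's theorem and disintegration, a subsequence converges on each strip to a measure $\cS(s,dv)\,ds$, where each $\cS(s)$ is a probability measure on $[V_F,\infty)$ and
\begin{equation}\label{est:S}
\int_0^{\tau_0}\la\cS(s),v^2\ra\,ds<\infty.
\end{equation}

\noindent\textit{Step 2. The density.} Define the signed measure $n(\tau)$ by \eqref{eq:Duhamel}. Then $n(0)=n^0$, and $n$ is continuous by dominated convergence. We claim that
\begin{equation}\label{eq:conv}
n_k\to n(\tau)\qquad\text{whenever }k=k(h)\text{ and }kh\to\tau.
\end{equation}
For $\psi\in C_b(\R)$, put $u_h(s,v)=\la U_h(\min(s,kh),kh)\,\delta_v,\psi\ra$. Then \eqref{eq:disc-Duhamel} reads
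\[
\la n_k,\psi\ra=\int_\R u_h(0,v)\,n^0(v)\,dv+\int_{\{s\leq kh\}}\big[u_h(s,V_R)-u_h(s,v)\big]\,\Sigma_h(ds,dv).
\]
The $u_h$ are uniformly bounded. Because the coefficients \eqref{def:rbw} converge locally uniformly, $u_h$ tends locally uniformly to the continuous function $\la U(\min(s,\tau),\tau)\delta_v,\psi\ra$. Also, $\Sigma_h$ has mass at most $|kh-\tau|+h$ between the times $kh$ and $\tau$. So Step~1 gives \eqref{eq:conv}. It follows that $n(\tau)$ is a probability measure and that $\la n(\tau),v^2\ra\leq K$ for $\tau\leq\tau_0$.

\medskip
\noindent\textit{Step 3. The complementary relation.} Let $\tau\in\supp Q$. The clock $t$ is not constant on any neighbourhood of $\tau$, so there are jump points $kh$ of $t_h$ which tend to $\tau$. By \eqref{eq:disc-compl}, the corresponding $n_k$ give no mass to the open set $(V_F,\infty)$. By \eqref{eq:conv}, neither does $n(\tau)$.

\medskip
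\noindent\textit{Step 4. The equation.} Fix $s$ and $v$. As functions of $\tau\geq s$, the mean $m=rv+\beta$ and the variance $w$ of $U(s,\tau)\delta_v$ are continuous and locally of bounded variation, with
\[
dm=b\,d\tau-m\,Q(d\tau),\qquad dw=2(a-w)\,Q(d\tau).
\]
Let $Y=m+\sqrt w\,Z$ and $\psi\in C^2_b([0,\infty)\times\R)$. The function $\E\,\psi(\tau,Y)$ is $C^1$ in $(\tau,m,w)$ up to $w=0$, with derivatives $\E\,\p_\tau\psi$, $\E\,\p_v\psi$ and $\frac12\E\,\p_{vv}\psi$. Gaussian integration by parts gives $\E[Y\p_v\psi]=m\,\E\,\p_v\psi+w\,\E\,\p_{vv}\psi$. Hence, by the chain rule,
\[
d\,\E\,\psi(\tau,Y)=\E\big[\p_\tau\psi+b\,\p_v\psi\big]\,d\tau+\E\big[a\,\p_{vv}\psi-Y\p_v\psi\big]\,Q(d\tau).
\]
Thus $U(s,\cdot)\delta_v$ satisfies \eqref{eq:weak} without the source term, and equals $\delta_v$ at time $s$. Superposing these solutions as in \eqref{eq:Duhamel} gives \eqref{eq:weak} on $[0,\tau]$, and then on any subinterval by subtraction. Fubini's theorem applies by \eqref{as:ID} and \eqref{est:S}, since the integrands are $O(1+|v|)$.
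\end{proof}

%------------------------
\section{The $L^2$ bound on $n$}
\label{sec:L2}
%------------------------

Since $\cS\geq0$, formula \eqref{eq:Duhamel} gives
\begin{equation}\label{eq:domination}
0\leq n(\tau)\leq U(0,\tau)\,n^0+\rho,\qquad\rho:=\int_0^\tau U(s,\tau)\,\delta_{V_R}\,ds.
\end{equation}
If the clock stands still, $\rho$ is a multiple of the indicator of an interval, and its Fourier transform $\widehat\rho(\xi)=\la\rho,e^{-i\xi v}\ra$ decays like $1/|\xi|$. A running clock only inserts an amplitude of bounded variation in the integral for $\widehat\rho$. As in van der Corput's lemma \cite{Zygmund}, this preserves the decay.

\begin{proposition}[The reset term]\label{prop:L2}
For any continuous clock and any $\tau>0$, set $T=t(\tau)$ and $\kappa=e^T\big(4+\frac{V_R^2T}{4a}\big)$. Then
\[
|\widehat\rho(\xi)|\leq\min\Big(\tau,\frac{\kappa}{|b\,\xi|}\Big),\qquad\|\rho\|_{L^2}^2\leq\frac{2\kappa\tau}{\pi|b|}.
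\]
\end{proposition}

\begin{proof}
The mass of $\rho$ is $\tau$, so $|\widehat\rho|\leq\tau$. Fix $\xi$ and let $F(r)=\exp\big(-i\xi V_Rr-\frac a2\xi^2(1-r^2)\big)$, so that $|F|\leq1$ on $(0,1]$. With $r=r(s,\tau)$ and $\beta=\beta(s,\tau)$ we have $\p_s\beta=-br$, and thus
\[
ib\,\xi\,\widehat\rho(\xi)=ib\,\xi\int_0^\tau F(r)\,e^{-i\xi\beta}\,ds=\int_0^\tau\frac{F(r)}{r}\;\p_s\big(e^{-i\xi\beta}\big)\,ds.
\]
We integrate by parts. As $s\mapsto r$ runs monotonically from $e^{-T}$ to $1$, we obtain
\[
|b\,\xi\,\widehat\rho(\xi)|\leq1+e^T+\int_{e^{-T}}^1\Big|\frac{d}{dr}\frac{F(r)}r\Big|\,dr\leq e^T\Big(2+\int_{e^{-T}}^1|F'(r)|\,dr\Big).
\]
Since $|\xi V_R|\leq\frac{V_R^2}{4ar}+a\xi^2r$, we have
\[
|F'|\leq\big(|\xi V_R|+a\xi^2r\big)|F|\leq\frac{V_R^2}{4ar}+2\,\frac{d|F|}{dr}.
\]
So the last integral is at most $\frac{V_R^2T}{4a}+2$. This proves the first bound, and Plancherel's theorem gives the second.
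\end{proof}

The operator $U(0,\tau)$ consists of a dilation by $e^{-T}$, a translation and a convolution with a probability measure. Hence $\|U(0,\tau)n^0\|_{L^2}\leq e^{T/2}\|n^0\|_{L^2}$. By \eqref{eq:domination}, $n(\tau)$ has a density, which is bounded in $L^2$ on each $[0,\tau_0]$. Since $C_c(\R)$ is dense in $L^2$, the continuity of $\la n(\tau),\psi\ra$ extends from $\psi\in C_b$ to $\psi\in L^2+C_b$. This class contains $\mathbf 1_{v>V_F}$, so $M$ is continuous.

Together with Prop.~\ref{prop:limit}, this proves (i)--(iii) of Theorem~\ref{th:main} and the first three lines of \eqref{eq:Qbry}.

%------------------------
\section{Properties of the solution at the threshold}
\label{sec:bry}
%------------------------

\subsection{The support of $\cS(\tau)$}

Beyond $V_F$, the complementary relation reduces the equation to transport with absorption. This gives a finite speed of propagation.

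\begin{proposition}\label{prop:support}
After a change of $\cS$ on a Lebesgue-null set of times, we have
\begin{equation}\label{eq:cone}
\supp\cS(\tau)\subseteq\big[V_F,\,V_F+|b|(\tau-s)\big]\qquad\text{whenever }0\leq s\leq\tau\text{ and }M(s)=0.
\end{equation}
In particular, $\cS(\tau)=\delta_{V_F}$ whenever $M(\tau)=0$.
\end{proposition}

\begin{proof}
Let $M(s)=0$. Choose a non-decreasing $\chi\in C^2_b(\R)$ which vanishes exactly on $(-\infty,0]$, and use $\psi(\sigma,v)=\chi\big(v-V_F-|b|(\sigma-s)\big)$ in \eqref{eq:weak}. For $\sigma\geq s$, this function and its derivatives vanish on $\{v\leq V_F\}$. So the initial term and the reset term are zero, and so is the integral against $Q$, because $M=0$ on $\supp Q$. As $\p_\tau\psi+b\,\p_v\psi\leq0$, we are left with
\[
0\leq\la n,\psi\ra(\tau)\leq-\int_s^\tau\la\cS,\psi\ra(\sigma)\,d\sigma.
\]
Hence the inclusion in \eqref{eq:cone} holds for this $s$ and almost every $\tau>s$.

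Apply this to a countable dense subset of $\{M=0\}$. Outside one null set of times $\tau$, the inclusion then holds for all zeros $s<\tau$ of $M$. It also holds for $s=\tau$ if $\tau$ is a limit of zeros from the left, which is true of all but countably many zeros. At the exceptional times we set $\cS(\tau)=\delta_{V_F}$. This affects neither \eqref{eq:weak} nor \eqref{eq:Duhamel}.
\end{proof}

\subsection{The Dirichlet and flux conditions}

The last line of \eqref{eq:Qbry} is a version of the jump relation for single-layer heat potentials \cite{Friedman}. We derive it from the behaviour of $\widehat n$ at infinity, using a second difference as in Riemann's theory of trigonometric series \cite{Zygmund}.

\begin{proposition}\label{prop:flux}
Let $\tau>0$ be such that the limit $q=Q(\tau)$ in \eqref{def:Qpoint} exists in $(0,\infty]$. Then $n(\tau,\cdot)$ is continuous, vanishes on $[V_F,\infty)$, and
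\[
-\p_vn(\tau,V_F^-):=\lim_{x\to0^+}\frac{n(\tau,V_F-x)}{x}=\frac1{aq}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. High frequencies.} We show that
\begin{equation}\label{eq:asymptotics}
\xi^2\,\widehat n(\tau,\xi)=\frac{e^{-i\xi V_R}-e^{-i\xi V_F}}{aq}+o(1)\qquad\text{as }|\xi|\to\infty.
\end{equation}
The ratio $w(s,\tau)/(\tau-s)$ is continuous and positive on $[0,\tau)$ and tends to $2aq$ as $s\to\tau$. So it is bounded below by some $2c>0$. In particular, the Fourier transform of $U(0,\tau)n^0$ is $O(e^{-c\tau\xi^2})$. In the integral of \eqref{eq:Duhamel} we substitute $s=\tau-y/\xi^2$ and find
\[
\xi^2\,\widehat n(\tau,\xi)=o(1)+\int_0^{\tau\xi^2}e^{-\xi^2w/2}\,\big\la\delta_{V_R}-\cS(s),\,e^{-i\xi(rv+\beta)}\big\ra\,dy,
\]
with $r,\beta,w$ evaluated at $(s,\tau)$. The integrand is bounded by $2e^{-cy}$, and $\xi^2w/2\to aqy$ for each $y>0$. If $q=\infty$, dominated convergence already gives \eqref{eq:asymptotics}.

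Let $q<\infty$. For small $\delta>0$ we have $t(\tau-\delta)-t(\tau-2\delta)=q\delta+o(\delta)>0$. So $[\tau-2\delta,\tau-\delta]$ meets $\supp Q$ and contains a zero of $M$. By \eqref{eq:cone}, $\cS(\tau-\delta)$ is supported in $[V_F,V_F+|b|\delta]$. Thus, for fixed $y$, we have $v-V_F=O(\xi^{-2})$ on $\supp\cS(s)$, while $1-r$ and $\beta$ are also $O(\xi^{-2})$. The integrand is therefore $e^{-aqy}(e^{-i\xi V_R}-e^{-i\xi V_F})+o(1)$, and dominated convergence gives \eqref{eq:asymptotics} again.

\medskip
\noindent\textit{Step 2. Fourier inversion.} By \eqref{eq:asymptotics}, $\widehat n(\tau,\cdot)$ is integrable, so $n(\tau,\cdot)$ is continuous. Since $\tau\in\supp Q$, we have $M(\tau)=0$, and $n(\tau,\cdot)$ vanishes on $[V_F,\infty)$. Set $G(\xi)=-\xi^2e^{i\xi V_F}\,\widehat n(\tau,\xi)$. For $x>0$, Fourier inversion and the substitution $\eta=x\xi$ give
\[
\frac{n(\tau,V_F-x)}x=\frac{n(\tau,V_F-x)-2n(\tau,V_F)+n(\tau,V_F+x)}x=\int_\R\frac{1-\cos\eta}{\pi\eta^2}\,G\Big(\frac\eta x\Big)\,d\eta.
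\]
The kernel is non-negative with integral one. The function $G$ is bounded, and by \eqref{eq:asymptotics}
\[
G(\xi)=\frac1{aq}-\frac{e^{i\xi(V_F-V_R)}}{aq}+o(1).
\]
As $x\to0^+$, the contribution of the second term vanishes by the Riemann--Lebesgue lemma, and that of the third by dominated convergence. The limit is $1/(aq)$.
\end{proof}

Prop.~\ref{prop:support} and Prop.~\ref{prop:flux} give the last two lines of \eqref{eq:Qbry}. The proof of Theorem~\ref{th:main} is complete.

%------------------------
\section{Conclusions and discussion}
\label{sec:conclusion}
%------------------------

Existence beyond blow-up rests on the two discrete identities \eqref{eq:disc-compl} and \eqref{eq:disc-Duhamel}. The $L^2$ bound and the boundary conditions play no part in the compactness argument. They hold for any non-negative solution of \eqref{eq:Duhamel} with the properties listed in Prop.~\ref{prop:limit}.

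Two further features of the solution in \cite{DPSZ} are also present here. First, $\omega(\theta)\geq e^{-C/\theta}$ for $\theta\leq1$, so \eqref{est:clock} gives $Q([\tau,\tau+\delta])\leq C(\tau_0)/|\ln\delta|$ for $\tau\leq\tau_0$ and $\delta\leq\frac12$. Second, $n(\tau)$ has no atom at $V_F$, so \eqref{eq:conv} shows that $\cS_k\to n(\tau)\mathbf 1_{v>V_F}/M(\tau)$ when $kh\to\tau$ and $M(\tau)>0$. Hence $\cS=n\mathbf 1_{v>V_F}/M$ at almost every time of the blow-up intervals.

We have not reproved the subsequential convergence of the random discharge model, which is a separate theorem in \cite{DPSZ} and is not needed for Theorem~\ref{th:main}. We also do not know whether the two approximations select the same solution. This would follow from uniqueness, which is left open in \cite{DPSZ} and which we do not address.

\end{document}
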